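\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\mathbf d}
\newcommand{\xt}{x_{\mathrm{top}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Degrees of maps and approximate embeddings of cohomology}
\author{Claude}
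\date{Autonomous unpublished manuscript}

\begin{abstract}
Berdnikov, Guth and Manin showed that on a formal, non-scalable, simply connected closed $n$-manifold, the maximal degree of an $L$-Lipschitz self-map lies between two functions of the form $L^n(\log L)^{-c}$. We determine the power of the logarithm, for every such manifold, to within a factor less than $2$. From the real cohomology ring we extract a rational number $\theta>0$, and we show that the maximal degree lies between constant multiples of $L^n(\log L)^{-\nu\theta/(\nu-1)}$ and $L^n(\log L)^{-\theta}$, where $\nu\ge2$ is the lowest positive degree of the cohomology. It follows that there is no universal exponent: the power of the logarithm can be arbitrarily small, and can be placed in any interval of positive numbers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
For a closed oriented Riemannian $n$-manifold $M$, let $D_M(L)$ be the largest degree of an $L$-Lipschitz map $M\to M$. Comparing volumes gives $D_M(L)\le L^n$, and Gromov \cite[2.40]{Gr} asked when this is the right order of magnitude. The simply connected manifolds for which it is are the \emph{scalable} manifolds of Berdnikov and Manin \cite{BM}. By \cite[Theorem C]{BGM}, they are the formal manifolds whose real cohomology ring embeds in $\Lambda^*\RR^n$.

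The main theorem of Berdnikov, Guth and Manin \cite[Theorem A]{BGM} concerns the remaining formal manifolds; see also the survey \cite{Pan}. It states that
\begin{equation}\label{old}
L^n(\log L)^{-\beta(M)}\lesssim D_M(L)\lesssim L^n(\log L)^{-\alpha(M)}
\end{equation}
for some $\beta(M)\ge\alpha(M)>0$. The two exponents have unrelated origins. The number $\alpha(M)\le1/2$ measures an algebraic obstruction to embedding the cohomology in $\Lambda^*\RR^n$. The construction of maps ignores this obstruction and gives $\beta(M)=n(d-1)$, where $d\ge2$ is the number of positive degrees in which $M$ has rational cohomology. Thus the ratio $\beta(M)/\alpha(M)$ is at least $2n$. In particular, \eqref{old} leaves open whether the true power of the logarithm depends on $M$ at all.

In this paper we show that one algebraic invariant governs both sides of \eqref{old}.

\subsection{Main results}
Let $M$ be simply connected, let $H=H^{>0}(M;\RR)$, and fix a Euclidean norm $|\cdot|$ on $H$. Exterior forms are measured in the comass norm. Cohomology classes are taken to be homogeneous, and linear maps preserve degrees.

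\begin{defn}
For $0<\eps\le1$ we define norms $\|\cdot\|_\eps$ on the spaces $H^k$ by induction on $k$. A linear map $\phi:H\to\Lambda^*\RR^k$ is \emph{$\eps$-admissible} if
\begin{equation}\label{adm}
|\phi(x)|\le|x|\qquad\text{and}\qquad|\phi(yz)-\phi(y)\wedge\phi(z)|\le\eps\|y\|_\eps\|z\|_\eps
\end{equation}
whenever $\deg x\le k$ and $\deg y+\deg z\le k$. For $x\in H^k$, let $\|x\|_\eps$ be the maximum of $|\phi(x)|$ over these maps. Put
\[\Delta(\eps)=\sup\{|\deg h|:h\in\Aut H,\ |hx|\le\|x\|_\eps\text{ for all }x\},\]
where $\deg h$ is the scalar by which the ring automorphism $h$ acts on $H^n$. The function $\Delta$ is semialgebraic, so $\Delta(\eps)\asymp\eps^{\theta(M)}$ as $\eps\to0$ for a rational number $\theta(M)$; see \S\ref{S:theta}.
\end{defn}

\begin{thmA}\label{main}
Let $M$ be a formal, simply connected, non-scalable closed $n$-manifold, and let $\nu\ge2$ be the least positive degree in which it has real cohomology. Then $\theta=\theta(M)$ satisfies $0<\theta\le n/\nu-1$, and
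\[L^n(\log L)^{-\kappa\theta}\lesssim D_M(L)\lesssim L^n(\log L)^{-\theta}\qquad\text{for every }\kappa>\kappa_0:=\frac{\nu}{\nu-1}\cdot\frac{n-2}{n-1}\]
and all large $L$.
\end{thmA}

So the ratio of the two exponents can be taken less than $2$, and it tends to $1$ as the connectivity grows. Both sides of \eqref{old} are improved for every $M$: the lemmas of \cite[\S2]{BGM} which produce $\alpha(M)$, applied to admissible maps, give $\theta\ge2\alpha(M)$, while $2\theta\le n-2<\beta(M)$.

Theorem \ref{main} is precise enough to show that the exponent ranges over a dense set.

\begin{thmA}\label{dense}
For all real numbers $0\le\alpha<\beta$ there is a formal, simply connected, non-scalable closed manifold $M$, of some dimension $n$, such that
\[L^n(\log L)^{-\beta}\lesssim D_M(L)\lesssim L^n(\log L)^{-\alpha}.\]
When $\alpha=0$, one can take $M$ to be a connected sum of products of two spheres.
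\end{thmA}

In particular, no upper bound $L^n(\log L)^{-c}$ with an absolute constant $c>0$ holds for all non-scalable manifolds. At the other extreme, the worst exponent grows linearly with the dimension, whereas $\beta(M)$ can grow quadratically.

\begin{thmA}\label{worst}
Every formal, simply connected closed $n$-manifold satisfies $D_M(L)\gtrsim L^n(\log L)^{-(n-2)}$. For every even $n\ge4$ there is one with $D_M(L)\lesssim L^n(\log L)^{-(n-2)/2}$.
\end{thmA}

We do not remove the factor $\kappa$ in Theorem \ref{main}, and we leave the following open.

\begin{question}
Does $\log\bigl(L^n/D_M(L)\bigr)/\log\log L$ converge for every formal $M$? If so, where in the interval $[\theta,\kappa_0\theta]$ is its limit?
\end{question}

\subsection{Proof ideas}
For the upper bound we follow the multiscale strategy of \cite{BGM}. Averaging pulled-back forms over a small ball gives a linear map $H\to\Lambda^*\RR^n$. Its failure to be multiplicative is quadratic in the oscillation of the forms at that scale, and is therefore summable over scales. Hence it is $O(1/\log L)$ at some scale. Bounds already proved for classes of low degree make the error in higher degrees smaller still, which explains the inductive definition of $\|\cdot\|_\eps$.

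For the lower bound we encode a map by its pulled-back forms, together with a hierarchy of primitives for the relations among them. After normalization, the map is $O(L)$-Lipschitz when these primitives are as small as those of forms oscillating at scale $1/L$. Starting from an admissible $\phi$, viewed as a system of constant forms, we push the primitives into thin neighborhoods of the skeleta of the dyadic grids. Each scale uses up volume at most $\eps^{1/\kappa}$, so there is room for $\eps^{-1/\kappa}$ scales. This step is a variant of the Federer--Fleming deformation \cite{FF}. The resulting picture resembles the branched transport of topological singularities in \cite{HR,Be}.

It remains to fill in these neighborhoods. As in \cite[\S5]{BGM}, we work by induction on dimension. The difficulty is that all estimates must be uniform in the norms $\|\cdot\|_\eps$, in which the structure constants of $H$ vary with $\eps$ and do not come from any fixed complex. We get uniformity by treating the product on $H$ as a small perturbation of the zero product. The zero product corresponds to a wedge of spheres, where the results of \cite{M1,BM} apply.

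\subsection{Structure of the paper}
Section \ref{S:theta} collects properties of the norms, and Section \ref{S:upper} proves the upper bound in Theorem \ref{main}. The lower bound takes up Sections \ref{S:MC}--\ref{S:maps}; its core is the filling theorem of Section \ref{S:fill}. Section \ref{S:ex} proves Theorems \ref{dense} and \ref{worst}.

\section{The exponent $\theta$}\label{S:theta}

Write $\xt$ for the fundamental cohomology class, and $\rho_s$ for the automorphism which multiplies $H^k$ by $s^k$. Constants in this section do not depend on $\eps$.

\begin{lem}\label{norms}
Let $x\in H^k$.
\begin{enumerate}[(i)]
\item Every $\eps$-admissible $\phi$ satisfies $|\phi(y)|\le\|y\|_\eps$. Consequently $\|yz\|_\eps\lesssim\|y\|_\eps\|z\|_\eps$.
\item If $\phi:H\to\Lambda^*\RR^N$ satisfies \eqref{adm} in degrees up to $k$, with both right sides multiplied by $C\ge1$, then $|\phi(x)|\le C^k\|x\|_\eps$.
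\item We have $\eps^{k/\nu-1}|x|\lesssim\|x\|_\eps\le|x|$.
\item If $h:H\to H'$ is a fixed homomorphism to another such algebra and $\eps'\le2\eps$, then $\|hx\|_{\eps'}\lesssim\|x\|_\eps$. In particular $\|x\|_{2\eps}\lesssim\|x\|_\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
The restriction of an admissible map to a subspace of $\RR^k$ is admissible, which gives (i). For (ii), the restriction of $\phi\rho_{1/C}$ to any $k$-plane is admissible.

We prove (iii) and (iv) by induction on $k$. If $\deg y+\deg z=k$, then $\eps\|y\|_\eps\|z\|_\eps\gtrsim\eps^{k/\nu-1}|y||z|$. So a map which vanishes below degree $k$, and whose norm on $H^k$ is a small multiple of $\eps^{k/\nu-1}$, is admissible. This gives (iii). For (iv), apply (ii) to $\phi h$, where $\phi$ is $\eps'$-admissible for $H'$.
\end{proof}

\begin{prop}\label{theta}
There is a rational number $\theta\in[0,n/\nu-1]$, depending only on the algebra $H$, with $\Delta(\eps)\asymp\eps^\theta$ as $\eps\to0$. If $H$ does not embed in $\Lambda^*\RR^n$, then $\theta>0$.
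\end{prop}
\begin{proof}
Clearly $\Delta(\eps)\lesssim\|\xt\|_\eps\lesssim1$. By Lemma \ref{norms}(iii), $\rho_s$ competes in the definition of $\Delta$ when $s$ is a small multiple of $\eps^{1/\nu-1/n}$. Hence $\Delta(\eps)\gtrsim\eps^{n/\nu-1}$. By the Tarski--Seidenberg theorem and induction on degree, $(\eps,x)\mapsto\|x\|_\eps$ is semialgebraic. So is $\Delta$, which therefore has a Puiseux expansion at $0$ \cite{BCR}. By Lemma \ref{norms}(iv), a change of Euclidean norm changes $\|\cdot\|_\eps$ by a bounded factor, and this can be absorbed by composing $h$ with a fixed $\rho_s$.

If $\theta=0$, then $\|\xt\|_\eps\gtrsim1$. A limit of admissible maps as $\eps\to0$ is then a ring homomorphism $H\to\Lambda^*\RR^n$ which does not kill $\xt$. It is injective by Poincar\'e duality.
\end{proof}

We will often use an \emph{Auerbach basis} of a normed space, that is, a basis of unit vectors whose dual basis also consists of unit vectors.

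\section{Upper bounds using a commutator estimate}\label{S:upper}

The result of this section does not require formality.

\begin{thm}\label{upper}
If $f:M\to M$ is $L$-Lipschitz, $L\ge e$, and $x\in H^k$, then $|f^*x|\lesssim L^k\|x\|_{1/\log L}$.
\end{thm}

If $\deg f\ne0$, then $f^*$ is an automorphism. The theorem says that $\rho_{1/CL}f^*$ competes in the definition of $\Delta(1/\log L)$, for a suitable constant $C$. This is the upper bound in Theorem \ref{main}.

Fix a smooth even function $\eta\ge0$ on $\RR^n$ of integral $1$, supported in the unit ball. Let $S_j$ denote convolution with $2^{jn}\eta(2^j\cdot)$. The next lemma combines a commutator identity in the style of \cite{CET} with the cancellation behind the div-curl estimates of \cite{CLMS}.

\begin{lem}\label{comm}
For closed $L^2$ forms $u,v$ on $\RR^n$, put $C_j(u,v)=S_j(u\wedge v)-S_ju\wedge S_jv$. Then
\[\sum_{j\in\ZZ}\|C_j(u,v)\|_{L^1}\lesssim\|u\|_{L^2}\|v\|_{L^2}.\]
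\end{lem}
\begin{proof}
Let $u_l$ be the part of $u$ with frequencies $2^l\le|\xi|<2^{l+1}$, and define $v_{l'}$ likewise. We have
\[C_j(u,v)(p)=\tfrac12\iint\eta(h)\eta(h')\,\delta u\wedge\delta v\,dh\,dh',\qquad\delta u=u(p-2^{-j}h)-u(p-2^{-j}h').\]
This gives $\|C_j(u_l,v_{l'})\|_{L^1}\lesssim2^{l-j}\|u_l\|_{L^2}\|v_{l'}\|_{L^2}$.

On the other hand $u_l$ is closed, so $u_l=d\zeta$ with $\|\zeta\|_{L^2}\lesssim2^{-l}\|u_l\|_{L^2}$. Then
\[C_j(u_l,v_{l'})=dS_j(\zeta\wedge v_{l'})-dS_j\zeta\wedge S_jv_{l'},\]
and the operator $dS_j$ has norm $O(2^j)$ on $L^1$ and on $L^2$. So the same bound holds with $2^{j-l}$ in place of $2^{l-j}$. Exchanging $u$ and $v$ and taking a geometric mean, we get
\[\|C_j(u_l,v_{l'})\|_{L^1}\lesssim2^{-|l-j|/2}\|u_l\|_{L^2}\cdot2^{-|l'-j|/2}\|v_{l'}\|_{L^2}.\]
Now sum over $l,l',j$, using the Cauchy--Schwarz and Young inequalities and Plancherel's theorem.
\end{proof}

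\begin{proof}[Proof of Theorem \ref{upper}]
Represent each class $y$ by a smooth closed form $\alpha_y$, linearly in $y$. For an $L$-Lipschitz map $f:\RR^n\to M$, put $a_y=L^{-\deg y}f^*\alpha_y$. Let $N_L(y)$ be the supremum of $|\int\eta\,a_y|$ over all such maps, where the integral is taken coefficientwise. We claim that
\begin{equation}\label{claim}
N_L(x)\lesssim\|x\|_\eps,\qquad\eps=1/\log L.
\end{equation}
We prove this by induction on $k=\deg x$. It is trivial for bounded $L$, so let $L$ be large.

Precompose $f$ with the $1$-Lipschitz radial map which is the identity on the unit ball and sends radius $t\ge1$ to $\max(0,2-t)$. Now the forms $a_y$ are supported in a fixed ball. Put $b_y=S_{j_0}a_y$, where $2^{j_0}=\sqrt L$. By rescaling,
\begin{equation}\label{bsmall}
\|b_y\|_{L^\infty}\le N_{\sqrt L}(y).
\end{equation}
The form $\alpha_{yz}-\alpha_y\wedge\alpha_z$ is exact, so $a_{yz}-a_y\wedge a_z$ has a primitive of size $O(L^{-1}|y||z|)$. The homotopy formula for translations gives $b_y-a_y$ a primitive of size $O(L^{-1/2}|y|)$. Hence $b_{yz}-b_y\wedge b_z$ has a primitive of size $O(L^{-1/2}|y||z|)$. For $2^j\le L^{1/4}$, Lemma \ref{norms}(iii) then gives
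\begin{equation}\label{relsmall}
|S_j(b_{yz}-b_y\wedge b_z)|\lesssim L^{-1/4}|y||z|\lesssim\eps\|y\|_\eps\|z\|_\eps.
\end{equation}

Let $y,z$ range over Auerbach bases for $\|\cdot\|_\eps$, subject to $\deg y+\deg z\le k$. By \eqref{bsmall}, the inductive hypothesis and Lemma \ref{norms}(iv), the forms $b_y,b_z$ are $O(1)$ in $L^2$. By Lemma \ref{comm}, there is a $j$ with $L^{1/8}\le2^j\le L^{1/4}$ and
\[\sum_{y,z}\|C_j(b_y,b_z)\|_{L^1}\lesssim\eps.\]
For $p\in\RR^n$ define $\phi_p:H\to\Lambda^*\RR^n$ by $\phi_p(y)=S_jb_y(p)$. Fix $0<\tau<1$. By Chebyshev's inequality and \eqref{relsmall}, $\phi_p$ satisfies the hypothesis of Lemma \ref{norms}(ii) with $C=O(1/\tau)$, for all $p$ outside a set of measure $\tau$. For these $p$ we have $|\phi_p(x)|\le C_\tau\|x\|_\eps$. For the others we use $|\phi_p(x)|\le N_{\sqrt L}(x)$. Since $\eta$ is smooth,
\[\int\eta\,a_x=\int\eta(p)\phi_p(x)\,dp+O(L^{-1/8}|x|).\]
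Thus $N_L(x)\le C_\tau'\|x\|_\eps+\|\eta\|_{L^\infty}\tau N_{\sqrt L}(x)$. By Lemma \ref{norms}(iv), the ratio $R(L)=N_L(x)/\|x\|_{1/\log L}$ satisfies
\[R(L)\le C_\tau'+C''\tau R(\sqrt L),\]
with $C''$ independent of $\tau$. Taking $C''\tau\le1/2$ and iterating proves \eqref{claim}.

Finally, let $f:M\to M$ be $L$-Lipschitz. The class $f^*x$ is determined by the integrals of $f^*\alpha_x$ against finitely many closed forms. A partition of unity reduces these to integrals $O(L^k)\int_{\RR^n}\psi\wedge a_x$, where $\psi$ is a fixed smooth compactly supported form and $a_x$ comes from an $O(L)$-Lipschitz map $\RR^n\to M$. Replacing $a_x$ by $b_x$ changes the integral by $O(L^{-1/2}|x|)$. So \eqref{bsmall}, \eqref{claim} and Lemma \ref{norms} finish the proof.
\end{proof}

\section{Maurer--Cartan forms}\label{S:MC}

\subsection{Algebras and forms}
Fix $n\ge2\nu$, a number $\kappa>\kappa_0$ and an integer $b$. In this section and the next, $H$ is any graded-commutative real algebra without unit, of dimension at most $b$, concentrated in degrees $\nu,\dots,n$, with a norm $\|\cdot\|$ in each degree. Implicit constants depend only on $n,\nu,\kappa,b$ and on implicit constants in the hypotheses.

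We call $H$ \emph{$\eps$-Euclidean} if for every $x\in H^k$ there is a linear map $\phi:H\to\Lambda^*\RR^k$ with $|\phi(x)|=\|x\|$ and
\begin{equation}\label{eucl}
|\phi(y)|\le\|y\|,\qquad|\phi(yz)-\phi(y)\wedge\phi(z)|\le\eps\|y\|\|z\|\qquad\text{for all }y,z.
\end{equation}
By Lemma \ref{norms}(i), the cohomology of $M$ with the norm $\|\cdot\|_\eps$ is an example. The property passes to the truncations $H/H^{>k}$. It also survives dividing the norm by any $\delta\le1$: multiply $\phi$ by $\delta^{-j/k}$ in degree $j$.

Let $H$ be $\eps$-Euclidean, and choose a homogeneous Auerbach basis $x_i$. By \eqref{eucl}, the structure constants are $O(1)$. Let $T$ be the tensor algebra on generators $e_i$ of degree $1-\deg x_i$, which we identify with the dual basis. Let $\fg\subset T$ be the graded Lie algebra they generate. The \emph{weight} of a word in the $e_i$ is its length. There is a unique derivation $\partial$ of $T$ such that $\iota=\sum x_i\otimes e_i$ satisfies $\partial\iota+\iota^2=0$. It is a differential, it preserves $\fg$, and it raises weight by one. Its coefficients are the structure constants, up to sign. The pair $(\fg,\partial)$ is the Quillen model of $H$ \cite[Part IV]{FHT}.

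For a finite complex $X$, let $\Omega(X)$ be the algebra of Whitney's flat forms, which are bounded and have bounded differential. Flat forms pull back along Lipschitz maps and can be glued along subcomplexes. On a fixed pair of complexes, an exact form has a primitive of comparable $L^\infty$ norm. See \cite{Wh} and \cite[\S2]{BM}. Put $\dd=d+\partial$ on $\Omega(X)\otimes T$. We measure elements pointwise, by summing the comass norms of the coefficients of all words.

A \emph{Maurer--Cartan form}, or \emph{MC form}, is an element $\omega\in\Omega(X)\otimes\fg$ of total degree $1$ with $\dd\omega+\omega^2=0$. This notion goes back to Chen's power series connections \cite{Ch}. A \emph{gauge transformation} is an element $g=e^\xi$, where $\xi\in\Omega(X)\otimes\fg$ has total degree $0$. It acts on all elements of total degree $1$ by
\[g\cdot\omega=g\omega g^{-1}-(\dd g)g^{-1},\]
and this action preserves MC forms. We say $g$ is \emph{trivial} on a subcomplex if $\xi$ restricts to zero there. A subscript $j$ denotes the part of weight $j$. Note that
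\begin{equation}\label{degs}
\xi_j\text{ has form degree at least }(\nu-1)j,\qquad\omega_j\text{ has form degree at least }(\nu-1)j+1.
\end{equation}
In particular all sums are finite.

\subsection{Sizes and scales}
We say that $\omega$ has \emph{size $(a,r)$} if the $p$-form part of $\omega_j$ has norm at most $a^pr^{j-1}$ for all $p,j$. It has \emph{scale $r$} if it has size $(O(1),r)$; here $r$ may be a function on $X$. A gauge transformation $e^\xi$ has \emph{scale $r$} if $|\xi_j|\lesssim r^j$ and $|d\xi_j|\lesssim r^{j-1}$. A product of two such transformations has scale $r$, and they preserve forms of scale $r$. \emph{Bounded} means of scale $1$.

Let $\rho_s$ be the automorphism of $(T,\partial)$ with $\rho_se_i=s^{\deg x_i}e_i$. If $\omega$ has size $(a,r)$, then:
\begin{itemize}
\item its pullback along a $t$-Lipschitz map has size $(ta,r)$;
\item $\rho_s\omega$ has size $(sa,sr)$;
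\item $\omega$ also has size $(ta,r/t)$ for every $t\ge1$.
\end{itemize}
To \emph{rescale} a cube of side $\ell$ is to pull back to the unit cube and apply $\rho_{1/\ell}$. This multiplies $|\omega_j|$ by $\ell^{1-j}$ and $|g_j|$ by $\ell^{-j}$.

\begin{lem}\label{poinc}
Let $\omega,\omega'$ be bounded MC forms on $Q=[0,1]^m$, where $m\le n$.
\begin{enumerate}[(i)]
\item We have $\omega'=e^\xi\cdot\omega$ with $|\xi|+|d\xi|\lesssim\|\omega-\omega'\|_{L^\infty}$.
\item If $F:Q\to Q$ is Lipschitz and fixes $\partial Q$ pointwise, then $F^*\omega=g\cdot\omega$, where $g$ is trivial on $\partial Q$ and is bounded in terms of $\Lip F$.
\item Suppose $\partial=0$ and $\omega=\omega'$ on $\partial Q$. Let $v$ be an $m$-form of norm $O(1)$ and integral $1$. Then $g\cdot\omega=\omega'+v\otimes z$ for some bounded $g$ which is trivial on $\partial Q$, and some $z\in\fg$ of degree $1-m$ and norm $O(1)$.
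\end{enumerate}
\end{lem}
\begin{proof}
If two MC forms agree in weights below $j$, their difference in weight $j$ is closed. If $\xi$ has weight $j$, then $e^\xi$ leaves the lower weights alone and changes weight $j$ by $-d\xi$. So (i) follows by choosing primitives one weight at a time.

For (ii), do the same on $Q\times[0,1]$ with the pullbacks of $\omega$ along the projection and along the straight-line homotopy from the identity to $F$. These agree on $Q\times\{0\}\cup\partial Q\times[0,1]$, and the cohomology relative to this subcomplex vanishes. For (iii), work relative to $\partial Q$. The relative cohomology is spanned by $v$, and $\omega'+v\otimes z$ is an MC form for every $z$.
\end{proof}

\subsection{Forms and maps}
MC forms on $X$ are the same as homomorphisms of differential graded algebras $C^*(\fg)\to\Omega(X)$, where $C^*(\fg)$ is the Chevalley--Eilenberg algebra. The element $\iota$ defines a quasi-isomorphism $C^*(\fg)\to\RR\oplus H$ \cite[\S\S22--24]{FHT}. So if $Y$ is a formal simply connected finite complex with reduced cohomology $H$, then $C^*(\fg)$ is a Sullivan model for $Y$. We denote the corresponding MC form on $Y$ by $\omega_Y$. Gauge equivalent forms define homotopic homomorphisms, through the homotopy $e^{t\xi}\cdot\omega$.

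We quote two results. In both, $X$ is a finite complex, and the constants depend on $X$ and $Y$. The first is Manin's shadowing principle \cite[Theorem 4--1]{M1}, in the version for flat forms stated in \cite[Theorem 4.1]{BGM}. To put it in our language, compose with a minimal model of $C^*(\fg)$: a form of size $(L,1)$ then gives a homomorphism of dilatation $O(L)$.

\begin{thm}\label{shadow}
Let $\omega$ be an MC form on $X$ of size $(L,1)$ with respect to a fixed basis of $H$, where $L\ge1$. If $\omega$ is homotopic to $f^*\omega_Y$, then $f$ is homotopic to an $O(L)$-Lipschitz map $f'$. If $C^*(\fg)$ is minimal, then $\omega$ and $f'^*\omega_Y$ are moreover the two ends of an MC form of size $(O(L),1)$ on $X\times[0,1/L]$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{BM}}]\label{linear}
If $Y$ is a finite wedge of simply connected spheres and $L\ge1$, then every nullhomotopic $L$-Lipschitz map $X\to Y$ has an $O(L)$-Lipschitz nullhomotopy.
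\end{thm}

\section{A uniform filling theorem}\label{S:fill}

\begin{thm}\label{fill}
There are constants $A$ and $\eps_0>0$ with the following property. Let $H$ be $\eps$-Euclidean with $\eps\le\eps_0$, let $\lambda\ge\exp(-\eps^{-1/\kappa})$, and let $Q=[0,1]^m$ with $m\le n$. Suppose that an MC form $\omega$ has size $(1,1)$ on $Q$ and size $(1,\lambda)$ on $\partial Q$. Then there is a gauge transformation $g$, trivial on $\partial Q$, such that $g\cdot\omega$ has size $(A,\lambda)$ and the $p$-form part of $g$ has norm at most $A^p$ for every $p$.
\end{thm}

Throughout this section $\eps$ is small and $\lambda$ lies in the stated range. For $\lambda\ge1$ we can take $g=1$.

The theorem has an equivalent form: \emph{a bounded MC form which has scale $\lambda$ on $\partial Q$ can be given scale $\lambda$ on $Q$ by a bounded gauge transformation which is trivial on $\partial Q$.} To deduce this, apply the theorem to $\rho_{1/a}\omega$ for a large constant $a$, and bound $dg$ using $\dd g=g\omega-(g\cdot\omega)g$.

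We argue by induction on $m$. For $m<\nu$ every MC form is zero. So let $m\ge\nu$, and assume the theorem in all lower dimensions.

\subsection{Working one cell at a time}
Given a $1$-Lipschitz function $r:Q\to[\lambda,1]$, an \emph{$r$-cube} is a maximal dyadic cube $q\subsetneq Q$ whose side $\ell(q)$ is at most $\min_qr$. These cubes tile $Q$, and $r\asymp\ell(q)$ on $q$. Cubes which touch have comparable sides. Hence the tiling can be subdivided to a triangulation which is \emph{adapted to $r$}: each simplex is uniformly bilipschitz to a cube whose side is comparable to the values of $r$ on that simplex.

\begin{lem}\label{cells}
Suppose that for each $k\le l$, Theorem \ref{fill} holds in dimension $k$ for $H/H^{>k}$. Let $X$ be a complex of dimension at most $n$ with a triangulation adapted to $r$, where $\lambda\le r\le1$. Let $\omega$ be an MC form with scale $r$ on $X$ and scale $\lambda$ on a subcomplex $Z$. Then some gauge transformation of scale $r$, trivial on $Z$, gives $\omega$ scale $\lambda$ on the $l$-skeleton. It involves only those $e_i$ with $\deg x_i\le l$.
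\end{lem}
\begin{proof}
Suppose $\omega$ already has scale $\lambda$ on the $(k-1)$-skeleton. On a $k$-simplex it involves only those $e_i$ with $\deg x_i\le k$. Rescale each $k$-simplex outside $Z$ and apply the theorem. This defines $\xi$ on the $k$-skeleton. Extend it over each higher simplex in turn, by pulling back along the radial projection to the boundary and multiplying by a cutoff which vanishes near the center. The cutoff has gradient $O(1/r)$, so $e^\xi$ has scale $r$.
\end{proof}

\subsection{Algebras with zero product}
Call a form on a cube \emph{elementary} if it equals $\pi^*\vol\otimes e_i$ for some $i$ and some $O(1)$-Lipschitz map $\pi$ to $\RR^{\deg x_i}$.

\begin{lem}\label{wedge}
Suppose that $\partial=0$ and that all $x_i$ have degree less than $m$. There is a constant $c>0$ with the following property. Let $\sigma\le1/8$ be a power of $2$, and let $\omega$ be a bounded MC form on $Q$ with scale $\sigma$ on $\partial Q$. Then some bounded gauge transformation, trivial on $\partial Q$, turns $\omega$ into a form of scale $\sigma$ which is elementary on every dyadic cube of side $c\sigma$ outside the $\sigma$-neighborhood of $\partial Q$.
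\end{lem}
\begin{proof}
Let $W=\bigvee_iS^{\deg x_i}$; only finitely many such spaces occur. Its minimal model is $C^*(\fg)$. We can take $\omega_W=\sum\alpha_i\otimes e_i$, where $\alpha_i$ is a smooth top form of integral $1$ on the $i$th sphere which vanishes near the basepoint. In a small neighborhood of any point of $W$, this form equals $\pi^*\vol\otimes e_i$ for some $i$ and some Lipschitz map $\pi$.

The restriction of $\rho_{1/\sigma}\omega$ to $\partial Q$ has size $(O(1/\sigma),1)$, and it is gauge equivalent to $0$ by Lemma \ref{poinc}(i). By Theorem \ref{shadow}, a form of the same size on a collar of width $\sigma$ joins it to $f^*\omega_W$, for a nullhomotopic $O(1/\sigma)$-Lipschitz map $f$. By Theorem \ref{linear}, $f$ extends to an $O(1/\sigma)$-Lipschitz map on the rest of $Q$ which is constant on $Q_0=[1/4,3/4]^m$. Applying $\rho_\sigma$ gives an MC form $\omega'$ of scale $\sigma$ which agrees with $\omega$ on $\partial Q$ and vanishes on $Q_0$. Outside the collar it equals $(\sigma\pi f)^*\vol\otimes e_i$ on cubes of side $c\sigma$, if $c$ is a small power of $2$.

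By Lemma \ref{poinc}(iii), $\omega$ is equivalent to $\omega'+v\otimes z$, where $v$ is supported in $Q_0$ and $z=O(1)$. Here and below, equivalences are bounded and trivial on the boundary. Recall that the part of $\fg$ of degree $1-m$ is $\pi_m(W)\otimes\RR$, with brackets corresponding to Whitehead products \cite[\S\S13, 24]{FHT}. So this space has a basis $z_l$ of multiples of iterated brackets, such that $v\otimes z_l$ is equivalent to $f_l^*\omega_W$ for fixed Lipschitz maps $f_l:(Q,\partial Q)\to(W,*)$.

Write $z=\sum t_lz_l$. Choose disjoint small cubes $Q_l$ inside $Q_0$, carrying top forms $v_l$ of integral $1$. Primitives of the forms $v-v_l$ make $v\otimes z$ equivalent to $\sum v_l\otimes t_lz_l$ within $Q_0$. Each $z_l$ is multiplied by a positive power of $s$ under $\rho_s$. Thus, reflecting $f_l$ if $t_l<0$, we can replace $v_l\otimes t_lz_l$ within $Q_l$ by a copy of $\rho_{s_l}f_l^*\omega_W$ with $s_l=O(1)$. These forms have weight one and are elementary on small cubes.
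\end{proof}

\subsection{Algebras with no classes of degree $m$}

\begin{prop}\label{degen}
Theorem \ref{fill} holds in dimension $m$ for algebras with $H^{\ge m}=0$.
\end{prop}
\begin{proof}
We may assume $H\ne0$, so $m\ge3$. We will choose a small power $\sigma$ of $2$, then a much smaller $\delta$, and finally $A$. In Steps 1 and 2, implicit constants are independent of these choices.

Dividing the norm of $H$ by $\delta$ multiplies the structure constants by $\delta$. Proving the proposition for the new norm proves it for the old one, with $A/\delta$ in place of $A$. So we may assume $\partial=O(\delta)$. If $\lambda\ge\sigma^2$, we take $g=1$ and $A\ge\sigma^{-2}$. Let $\lambda<\sigma^2$, and assume inductively that the statement holds with the constant $A$ for all parameters at least $2\lambda$.

\emph{Step 1: comparison with the zero product.}
By Lemma \ref{poinc}(i), $\omega=g'\cdot0$ with $g'$ bounded. The form $\omega^0=-(dg')g'^{-1}$ is MC for the zero differential on $\fg$, and $\omega^0=\omega+O(\delta)$. In particular it has scale $\sigma$ on $\partial Q$. Take the gauge transformation which Lemma \ref{wedge} provides for $\omega^0$, and apply it to $\omega$, using the true differential. The result $\omega'$ has scale $\sigma$. On each cube $P$ of side $c\sigma$ outside the collar,
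\[\omega'=\pi^*\vol\otimes e_i+O(\delta).\]
After a translation, $\pi(P)\subset[0,1]^k$, where $k=\deg x_i<m$.

\emph{Step 2: filling most of the cube.}
On $[0,1]^k$ let $\beta=y_1\,dy_2\wedge\dots\wedge dy_k$ and $\mu=e^{-\beta\otimes e_i}\cdot0$. Since $\beta\wedge d\beta=0$, we have $\mu=\vol\otimes e_i+O(\delta)$. So $\mu$ has scale $\sigma^2$. As $k<m$, Lemma \ref{cells} gives it scale $\lambda$ by a gauge transformation of scale $\sigma^2$. Also $\omega'|_P-\pi^*\mu=O(\delta)$. By Lemma \ref{poinc}(i), these two forms differ by a gauge transformation of scale $\sigma^2$, provided $\delta$ is small in terms of $\sigma$.

Altogether some $e^\xi$ of scale $\sigma^2$ gives $\omega'|_P$ scale $\lambda$. Multiply $\xi$ by a cutoff which vanishes on $\partial P$ and equals $1$ at distance at least $\sigma^2$ from $\partial P$. Doing this for every $P$, we obtain a form of scale
\[r(p)=\max\bigl(\sigma^2,\,2\sigma-\dist(p,\partial Q)\bigr).\]
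It has scale $\lambda$ on $\partial Q$, and on all $r$-cubes apart from a family of total volume $O(\sigma)$. Call these exceptional cubes \emph{holes}. Now apply Lemma \ref{cells} with $l=m-1$, relative to $\partial Q$ and the other $r$-cubes. For some power of two $a=O(1)$, the resulting form $\omega''$ has size $(a,\ell(q))$ on each hole $q$, and size $(a,\lambda)$ on the complement of the open holes.

\emph{Step 3: enlarging the holes.}
Choose $\sigma$ so small that $\sum_q(2a\ell(q))^m\le1$, summing over holes. Then dyadic cubes of sides $2a\ell(q)$ can be packed into $Q$. Their middle halves $q'$ are disjoint closed cubes of side $a\ell(q)\le1/2$. Take a diffeomorphism of $Q$, fixing the boundary, which maps each $q'$ homothetically onto the middle half of $q$. Follow it by the map which expands that middle half onto $q$, retracts the rest of $q$ to $\partial q$, and is the identity outside the holes. Call the composite $F$. There are only finitely many possible families of holes, so $\Lip F$ can be bounded in terms of $\sigma$.

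By Lemma \ref{poinc}(ii), $F^*\omega''=g^{(0)}\cdot\omega$, where $g^{(0)}$ is trivial on $\partial Q$ and bounded by a constant $C_\sigma$. Outside the cubes $q'$, this form has size $(C_\sigma,\lambda)$. On $q'$ the map $F$ contracts by the factor $a$. So there the form has size $(1,\ell(q'))$, and on $\partial q'$ it has size $(1,\lambda)$.

Rescale $q'$ and apply the inductive hypothesis with parameter $\lambda/\ell(q')\ge2\lambda$. We get a gauge transformation $g^{(1)}$, supported in the cubes $q'$, which produces size $(A,\lambda)$ on them. Undoing the rescaling multiplies its weight $j$ part by $\ell(q')^j$, so for $p\ge1$ its $p$-form part is at most $A^p/2$. The $p$-form part of $g=g^{(1)}g^{(0)}$ is therefore at most $A^p/2+C'_\sigma A^{p-1}$. The induction closes once $A\ge\max(\sigma^{-2},C_\sigma,2C'_\sigma)$.
\end{proof}

\subsection{Correcting an approximate homomorphism}
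We identify a linear map $\phi:H\to\Lambda^*\RR^m$ with the constant form $\sum\phi(x_i)\otimes e_i$. Up to sign, the coefficients of $\dd\phi+\phi^2$ are the forms $\phi(x_ix_j)-\phi(x_i)\wedge\phi(x_j)$. The next lemma is where the number $\kappa_0$ arises.

\begin{lem}\label{model}
Let $\phi:H\to\Lambda^*\RR^m$ satisfy \eqref{eucl}, and let $\lambda\le1$. There are a $1$-Lipschitz function $r:Q\to[\lambda,1]$ and an MC form $\omega$ of scale $r$ with $\omega_1=\phi$. Moreover, $r=\lambda$ outside a compact set $E$ whose measure tends to $0$ with $\eps$, uniformly in $\lambda$.
\end{lem}
\begin{proof}
\emph{Step 1: the function $r$.}
For $y\in\RR$ and $\varrho>0$, let $u(y,\varrho)$ be the maximum of $1$ and of the ratios $s/\varrho$, where $s\le1$ is a power of $2$ with $\dist(y,s\ZZ)\le\varrho$. For $p\in Q$ put
\[U(p,\varrho)=\prod_{i=1}^mu(p_i,\varrho).\]
For $t>1$, the set of $y\in[0,1]$ with $u(y,\varrho)\ge t$ has measure at most $2/t$. Hence $\int_QU(p,\varrho)^\gamma\,dp\lesssim1$ for each fixed $\gamma<1$, uniformly in $\varrho$.

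Fix $\kappa_0<\kappa_1<\kappa$ and $\kappa_1/\kappa<\gamma<1$, and put $\Theta=\eps^{-1/\kappa_1}$. Call a pair $(p',\varrho)$ \emph{bad} if $U(p',\varrho)>\Theta$. This forces $\varrho\le\Theta^{-1/m}\le1/2$. Define
\[r(p)=\max\Bigl(\lambda,\ \sup_{(p',\varrho)\text{ bad}}\bigl(2\varrho-|p-p'|\bigr)\Bigr).\]
This function is $1$-Lipschitz. If $(p,r(p))$ were bad we would have $r(p)\ge2r(p)$, so
\begin{equation}\label{notbad}
U(p,r(p))\le\Theta.
\end{equation}

If $r(p)>\lambda$, there is a bad pair with $2\varrho>\lambda+|p-p'|$. A power of two $\varrho'\in[3\varrho,6\varrho]$ then lies in $[\lambda,3]$ and satisfies $U(p,\varrho')\ge6^{-m}\Theta$. Let $E$ be the set of $p$ for which such a $\varrho'$ exists. It is compact, and Chebyshev's inequality gives
\[|E|\lesssim\bigl(1+\log(1/\lambda)\bigr)\Theta^{-\gamma}\lesssim\eps^{\gamma/\kappa_1-1/\kappa}\longrightarrow0.\]

\emph{Step 2: transport along segments.}
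Pull $\phi$ back along the map $(y,z,s)\mapsto(1-s)y+sz$, where $y,z\in\RR^m$. Write the result as $\phi_s+ds\,\zeta_s$, so that $\zeta_s=O(|z-y|)$. The coefficient of $ds$ in the pullback of $\dd\phi+\phi^2$ is
\[K_s=\dot\phi_s-\dd\zeta_s+[\zeta_s,\phi_s].\]
It has weight two and is $O(\eps|z-y|)$, by \eqref{eucl}. Solve $\dot G_s=-\zeta_sG_s$ with $G_0=1$. Then $R_s=G_s\cdot\phi_0-\phi_s$ satisfies
\[\dot R_s=-[\zeta_s,R_s]-K_s,\qquad R_0=0.\]
Setting $s=1$, we get a gauge transformation $G$ and a form $R$ on $\RR^m\times\RR^m$ with $G\cdot y^*\phi=z^*\phi+R$. Solving the two equations weight by weight shows that $R$ has no part of weight one, and that in weight $j$
\begin{equation}\label{GR}
G^{\pm1}=O(|z-y|^j),\qquad R=O(\eps|z-y|^{j-1}).
\end{equation}

\emph{Step 3: the form $\omega$.}
Choose $N$ with $2^{-N}\le\lambda$. Define Lipschitz maps $c_t:Q\to\RR^m$ by $c_0=0$, $c_{N+1}=\id$, and
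\[c_{t,i}(p)=\frac1{2r(p)}\int_{p_i-r(p)}^{p_i+r(p)}2^{-t}\lfloor2^ty\rfloor\,dy,\qquad1\le t\le N.\]
Then $|c_{t+1}-c_t|\lesssim2^{-t}$. Let $G^{(t)}$ and $R^{(t)}$ be the pullbacks of $G$ and $R$ along $(c_t,c_{t+1})$. The form $\omega=(G^{(N)}\cdots G^{(0)})\cdot0$ is MC, and by telescoping,
\begin{equation}\label{tele}
\omega=\phi+\sum_{t=0}^N\bigl(G^{(N)}\cdots G^{(t+1)}\bigr)R^{(t)}\bigl(G^{(N)}\cdots G^{(t+1)}\bigr)^{-1}.
\end{equation}
In particular $\omega_1=\phi$.

\emph{Step 4: the estimate.}
We work at almost every point $p$, and abbreviate $r=r(p)$, $u_i=u(p_i,r)$, $U=\prod u_i$ and $v_t=2^{-t}/r$. Say that the one-forms $dc_{t,i}$ and $dc_{t+1,i}$ \emph{belong to time $t$}. Call $t$ \emph{long} if $v_t>4$, and \emph{short} otherwise. Differentiating the definition of $c_t$ shows that one-forms belonging to short times are $O(1)$.

If $2^{-t}>2r$, the interval $[p_i-r,p_i+r]$ contains at most one point $y_0$ of $2^{-t}\ZZ$, and this point does not depend on $t$. If there is no such point, then $c_{t,i}$ is locally constant. Otherwise $v_t\le u_i$, and $c_{t,i}$ is locally a $2^{-t}$-Lipschitz function of $(p_i-y_0)/r$. Consequently, for a fixed index $i$, all one-forms belonging to long times are proportional. Those belonging to time $t$ are $O(v_t)$, and they vanish unless $v_t\le2u_i$.

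Now expand the weight $j$ part of \eqref{tele}, for $j\ge2$. By \eqref{GR}, it is a sum over sequences $t_1\le\dots\le t_{j-1}$, each contributing $O(1)$ monomials. A monomial is a coefficient $O(\eps\prod_l2^{-t_l})$ times a wedge product of one-forms belonging to these times. By \eqref{degs}, we can assign at least $\nu-1$ of its one-forms to each $t_l$, and a further $\nu$ to $t_1$, which is the time of the factor $R^{(t)}$.

Consider a nonzero monomial. Let $V$ be the product of the $v_{t_l}$ over long $t_l$. Let $\Pi$ be the product of the $v_t$ over all its one-forms belonging to long times. These one-forms have distinct indices $i$, so $\Pi\lesssim U$. If any time is long, then $t_1$ is long and $v_{t_1}\ge V^{1/(j-1)}$. In all cases
\[\Pi\ge V^{\nu-1+\nu/(j-1)}.\]
The norm of the monomial is therefore
\[\lesssim\eps r^{j-1}V\Pi\prod_{t_l\text{ short}}v_{t_l}\lesssim\eps r^{j-1}U^{\nu j/((\nu-1)j+1)}\prod_{t_l\text{ short}}v_{t_l}.\]
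The sum of $v_t$ over short times is $O(1)$, and only $O(\log2U)$ long times can occur. If $(\nu-1)j+1\le m-1$, then
\[\frac{\nu j}{(\nu-1)j+1}=\frac{\nu}{\nu-1}\Bigl(1-\frac1{(\nu-1)j+1}\Bigr)\le\kappa_0.\]
In this case \eqref{notbad} gives $|\omega_j|\lesssim\eps U^{\kappa_1}r^{j-1}\le r^{j-1}$.

By \eqref{degs}, the only other possibility is $(\nu-1)j+1=m$. Then $\omega_j$ is an $m$-form which involves only generators dual to $H^\nu$, and $\partial$ kills these. So $\omega_j$ does not appear in the Maurer--Cartan equation, and we replace it by zero.
\end{proof}

We also need to make the top-degree part of $\phi$ small over $E$. The following is a short consequence of classical results on the Monge--Amp\`ere equation; compare \cite{FK} for Jacobian inequalities in the plane. We write $J\Phi$ for the Jacobian determinant.

\begin{lem}\label{MA}
For every $\tau>0$ and every compact $E\subset Q$ whose measure is small enough in terms of $\tau$, there is a smooth $1$-Lipschitz map $\Phi:Q\to Q$ with $0\le J\Phi\le\tau$ on $\Phi^{-1}(E)$ and $\int_QJ\Phi\ge4^{-m}$.
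\end{lem}
\begin{proof}
On a fixed ball containing $Q$ in its interior, choose a smooth positive function $h$ with small integral and with $h\ge1/\tau$ on $E$. By \cite{CNS}, the equation $\det\nabla^2v=h$ has a smooth convex solution vanishing on the boundary of the ball. Alexandrov's estimate \cite[\S1.4]{Gu} gives $|v|\lesssim(\int h)^{1/m}$. By convexity, we may therefore assume $|\nabla v|\le1/8$ on $Q$.

The map $\Psi=\id+\nabla v$ on $Q$ does not decrease distances, and $J\Psi\ge h$. Its image contains $Q_0=[1/4,3/4]^m$, and $\Psi^{-1}(Q_0)\supset[3/8,5/8]^m$. Let $\Phi$ be the homothety $Q\to Q_0$ followed by $\Psi^{-1}$.
\end{proof}

\subsection{Completing the induction}
We may assume $H^{>m}=0$. For an MC form $\omega$ on $Q$, let $\omega^{\mathrm{top}}$ be the $m$-form part of $\omega_1$, and put $I(\omega)=\int_Q\omega^{\mathrm{top}}\in(H^m)^*$. Gauge transformations trivial on $\partial Q$ preserve $I(\omega)$. If $\omega^{\mathrm{top}}=0$, then $\omega$ is an MC form for the algebra $H/H^m$.

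Let $\mathcal W\subset(H^m)^*$ consist of the restrictions to $H^m$ of the maps $\phi:H\to\Lambda^*\RR^m$ satisfying \eqref{eucl}. This set is compact and symmetric. Since $H$ is $\eps$-Euclidean, its convex hull is the unit ball. For $B\ge1$, let $\mathrm R(B,\lambda)$ be the statement that every $w\in\mathcal W$ equals $I(\omega)$ for some MC form $\omega$ of size $(B,\lambda)$ on $Q$.

\begin{lem}\label{insert}
Assume $\mathrm R(B,\lambda)$. Let $\omega$ be a bounded MC form with scale $\lambda$ on $\partial Q$ and $\|I(\omega)\|\lesssim B^{-m}$. Then a bounded gauge transformation, trivial on $\partial Q$, gives $\omega$ scale $\lambda$. The constants do not depend on $B$.
\end{lem}
\begin{proof}
We may assume $\lambda\le1$. By Carath\'eodory's theorem, $I(\omega)=\sum_{i=0}^bs_i^mw_i$ with $w_i\in\mathcal W$ and $0\le s_i\lesssim1/B$. Applying $\rho_{s_i}$ to a form realizing $w_i$ gives a form of scale $\lambda$ with integral $s_i^mw_i$. Pull these forms back to $b+1$ fixed disjoint cubes in the interior of $Q$. Using Lemma \ref{poinc}(i), and extending as in Lemma \ref{cells}, make $\omega$ equal to them on these cubes.

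Let $X$ be the closure of the complement of the cubes. It is connected, and $\omega^{\mathrm{top}}$ now has integral zero over it. So $\omega^{\mathrm{top}}|_X=d\xi$ for a bounded $\xi$ vanishing on $\partial X$. After applying $e^\xi$, the form $\omega|_X$ is an MC form for $H/H^m$ with scale $\lambda$ on $\partial X$. By Proposition \ref{degen}, Lemma \ref{cells} applies to it with $l=m$.
\end{proof}

\begin{lem}\label{realize}
There is a constant $B$ such that $\mathrm R(B,\lambda)$ holds for all small $\eps$ and all $\lambda\ge\exp(-\eps^{-1/\kappa})$.
\end{lem}
\begin{proof}
For $\lambda\ge1$ use $e^{-\beta\otimes w}\cdot0$, where $d\beta=\vol$. Let $\lambda<1$, and assume $\mathrm R(B,\lambda')$ for all $\lambda'\ge2\lambda$. Let $w$ come from $\phi$, and take $r,\omega,E$ from Lemma \ref{model}. If $\eps$ is small in terms of $B$, Lemma \ref{MA} provides $\Phi$ with $\tau=B^{-m}$. The form $\Phi^*\omega$ has scale $r'=r\circ\Phi$, and its top part is $J\Phi\cdot\vol\otimes w$. Use Lemma \ref{cells}, with $l=m-1$, to give it scale $\lambda$ on the boundaries of the $r'$-cubes. This does not change the top part.

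Let $q$ be an $r'$-cube. If $\Phi(q)\not\subset E$, then $r'\asymp\lambda$ on $q$, and the form already has scale $\lambda$ there. Otherwise $J\Phi\le B^{-m}$ on $q$. After rescaling $q$, Lemma \ref{insert} applies with parameter $\lambda/\ell(q)\ge2\lambda$.

We obtain a form of scale $\lambda$ on $Q$ with integral $cw$, where $4^{-m}\le c\le1$. Applying $\rho_{c^{-1/m}}$ realizes $w$ by a form of size $(C,\lambda)$, where $C$ does not depend on $B$. So we choose $B\ge C$ first, and then the upper bound on $\eps$.
\end{proof}

With $B$ now a fixed constant, Lemma \ref{insert} applies to every bounded MC form which has scale $\lambda$ on $\partial Q$. This completes the proof of Theorem \ref{fill}. \qed

\section{Construction of efficient self-maps}\label{S:maps}

Return to a formal manifold $M$ and to $H=H^{>0}(M;\RR)$. The group $G=\Aut H$ is a linear algebraic group over $\QQ$, and the $\rho_s$ are central in it. It acts on $\fg$ by transposes $h\mapsto h^\top$, hence on the rational Sullivan model $C^*(\fg)$, and so on the rationalization of $M$. Let $\Sigma\subset G(\QQ)$ be the semigroup of elements whose action is the rationalization of a map $f:M\to M$. If $f$ realizes $h\in\Sigma$, then $f^*=h$ on cohomology, and $f^*\omega_M$ is homotopic to $h^\top\omega_M$.

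We use two known facts.
\begin{enumerate}[(a)]
\item For every $h\in G(\QQ)$ there is an integer $p\ge2$ with $\rho_ph\in\Sigma$. See \cite[Proposition 3.1]{Pap}. This also follows from \cite[Theorem A and Lemmas 5.4, 5.5]{M2}, applied to two rationalization maps of $M$ which differ by $h$.
\item Every unipotent element of $G(\QQ)$ has a positive power whose action is realized by a homotopy equivalence of $M$. Indeed, the rational self-equivalences of $M$ form a linear algebraic group whose action on cohomology has unipotent kernel, and the self-equivalences of $M$ map onto an arithmetic subgroup \cite[Theorems 6.1 and 10.3]{Su}, \cite{Wi}.
\end{enumerate}

\begin{lem}\label{approx}
There are a compact set $K\subset G(\RR)$ and a constant $C$ with the following property. If $h\in G(\RR)$ and $L\ge C(\|h\|+\|h^{-1}\|)^C$, then $K\rho_Lh$ contains an element of $\Sigma$ of positive degree.
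\end{lem}
\begin{proof}
We use standard facts on algebraic groups from \cite{PR}. Let $R\ltimes U$ be a Levi decomposition over $\QQ$ of the identity component of $G$. Since $G(\RR)$ has finitely many components, $h=c_0h_Uh_R$, where $c_0$ lies in a finite set, $h_U\in U(\RR)$ and $h_R\in R(\RR)^\circ$. The norms of $h_R^{\pm1}$ are polynomially bounded in those of $h^{\pm1}$.

Let $V$ be a compact neighborhood of the identity in $R(\RR)^\circ$. By the Cartan decomposition, $h_R\in V^{l+1}$ with $l\lesssim\log(\|h\|+\|h^{-1}\|)$. Rational points are dense in $R(\RR)^\circ$, so $V^2\subset VF$ for a finite set $F$ of them. Hence $h_R=c_1h'$ with $c_1\in V$ and $h'\in F^l$. By (a), $\rho_qh'\in\Sigma$ for some positive integer $q\le e^{O(l)}$.

By (b), $\Sigma$ contains a cocompact subgroup $\Gamma$ of $U(\RR)$. Write $c_1^{-1}h_Uc_1=c_2\gamma$, with $c_2$ in a fixed compact set and $\gamma\in\Gamma$. Then $h=c_0c_1c_2\gamma h'$ and $\rho_q\gamma h'\in\Sigma$. Multiplying by powers of a fixed $\rho_p\in\Sigma$, we can arrange that $q\asymp L$. The resulting element lies in $G(\RR)^\circ$, so its degree is positive.
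\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ is formal and not scalable, $H$ does not embed in $\Lambda^*\RR^n$ \cite[Theorem C]{BGM}. Proposition \ref{theta} gives $0<\theta\le n/\nu-1$, so $\nu<n$, and $n\ge2\nu$ by Poincar\'e duality. The upper bound was proved in Section \ref{S:upper}.

For the lower bound, let $L$ be large and put $\eps=(\log L)^{-\kappa}$. Then $\lambda=1/L$ is allowed in Theorem \ref{fill}. Choose $h\in G(\RR)$ with $|hx|\le\|x\|_\eps$ for all $x$ and $|\deg h|\gtrsim\eps^\theta$. Then $\|h\|\lesssim1$, and Poincar\'e duality gives $\|h^{-1}\|\lesssim\eps^{-\theta}$. By Lemma \ref{approx}, there is an $h'\in Kh$ such that $\rho_Lh'$ is realized by a map $f$. We have
\[|h'x|\lesssim\|x\|_\eps,\qquad\deg f\gtrsim L^n\eps^\theta.\]

Give $H$ the norm $\|\cdot\|_\eps$, with an Auerbach basis $x_i$. The coefficient of a word $e_{i_1}\cdots e_{i_j}$ in $h'^\top\omega_M$ is a fixed multilinear function of $h'x_{i_1},\dots,h'x_{i_j}$. So this MC form is bounded, uniformly in $\eps$. Apply Lemma \ref{cells} on a fixed triangulation of $M$, with $l=n$ and $r=1$. It makes $h'^\top\omega_M$ gauge equivalent to a form of scale $1/L$.

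Applying $\rho_L$, we see that $f^*\omega_M$ is homotopic to an MC form of size $(O(L),1)$. Since $\|x\|_\eps\le|x|$, this bound also holds with respect to a fixed basis of $H$. By Theorem \ref{shadow}, $f$ is homotopic to an $O(L)$-Lipschitz map. Its degree is $\gtrsim L^n(\log L)^{-\kappa\theta}$, as required.
\end{proof}

\section{Small and large exponents}\label{S:ex}

Products and connected sums of formal simply connected closed manifolds are formal, so all manifolds in this section are formal.

\subsection{Connected sums which are nearly scalable}
Fix $\nu\ge2$ and $q\ge2$. Put $p=\nu+q-1$ and $n=2\nu+3q$, so that $2p<n$. Let $v_1,\dots,v_n$ be the standard generators of $\Lambda^*\RR^n$. For $1\le i\le q-1$, consider the monomial
\[z_i=v_1\cdots v_{\nu-1}\cdot\prod_{l=1}^{i-1}v_{\nu+2l-1}\cdot v_{\nu+2i-2}\]
of degree $\nu+i-1$. It is the lexicographically first monomial of its degree which is divisible by none of $z_1,\dots,z_{i-1}$. In each degree, the ideal $J=(z_1,\dots,z_{q-1})$ is spanned by an initial segment of the lexicographic order. Let $\mathcal B$ be the set of monomials of degree $p$ which contain $v_1$ and do not lie in $J$. Thus $\dim J_p+|\mathcal B|=\binom{n-1}{p-1}$.

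Let $M_{\nu,q}$ be the connected sum of one copy of $S^k\times S^{n-k}$ for each $\nu\le k<p$, and of $|\mathcal B|+1$ copies of $S^p\times S^{n-p}$.

\begin{prop}\label{small}
The manifold $M_{\nu,q}$ is not scalable, and $0<\theta(M_{\nu,q})\le1/q$. Moreover, $\Delta(\eps)\asymp\|\xt\|_\eps$.
\end{prop}
\begin{proof}
All products in $H$ of degree less than $n$ vanish, so $\|y\|_\eps=|y|$ in those degrees. Multiplying all classes of degree greater than $n/2$ by a common nonzero scalar is an automorphism. This gives $\Delta(\eps)\asymp\|\xt\|_\eps$.

\emph{There is no embedding.} We use the standard passage from subspaces of an exterior algebra to set systems \cite{AHH,SW,Wo}. Suppose $H\subset\Lambda^*\RR^n$. Let $I$ be the ideal of $\Lambda^*\RR^n$ generated by $H^{\le p}$. For $k<p$, the space $H^{n-k-1}$ annihilates $I_k$ and pairs perfectly with $H^{k+1}$. Hence
\[\dim I_{k+1}=\dim(\Lambda^1\RR^n\wedge I_k)+\dim H^{k+1}.\]
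The leading monomials of $\Lambda^1\RR^n\wedge I_k$ include all nonzero products of a generator $v_i$ with a leading monomial of $I_k$. By the Kruskal--Katona theorem \cite{Bo}, initial lexicographic segments minimize the number of such products, among families of monomials of a given size and degree. By induction, $\dim I_k\ge\dim J_k$ for $k<p$, and
\[\dim I_p\ge\dim J_p+|\mathcal B|+1>\binom{n-1}{p-1}.\]
But $I\wedge I=0$ because $2p<n$, so any two leading monomials of $I_p$ share a variable. By the Erd\H os--Ko--Rado theorem \cite{Bo}, such a family has at most $\binom{n-1}{p-1}$ members. This contradiction shows that $M_{\nu,q}$ is not scalable and that $\theta>0$.

\emph{There is a good approximate embedding.} Choose distinct generators $a_1,\dots,a_{q-1}$ among the $v_l$ which occur in no $z_i$, and put $w_i=z_ia_ia_{i+1}\cdots a_{q-1}\in J_p$. Write $w^*$ for the functional which extracts the coefficient of a monomial $w$. For $0<t\le1$ put
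\[g_1=tz_1,\qquad g_i=tz_i-z_{i-1}a_{i-1}\quad(2\le i\le q-1),\qquad\psi=\sum_{i=1}^{q-1}t^{q-i}w_i^*.\]
Each summand $S^k\times S^{n-k}$ contributes classes $x\in H^k$ and $y\in H^{n-k}$ with $xy=\xt$. Identify $\Lambda^{n-k}\RR^n$ with the dual of $\Lambda^k\RR^n$ through the wedge product. Define $\phi$ by $\phi(\xt)=t\vol$, and by sending these pairs $(x,y)$ to the pairs
\[(g_i,z_i^*)\quad(1\le i\le q-1),\qquad(w,tw^*)\quad(w\in\mathcal B),\qquad(w_{q-1},\psi).\]

The two entries of each pair have product $t\vol$. All first entries are divisible by $v_1$, so their mutual products vanish. The functional $z_i^*$ kills the multiples of $g_j$ for $j<i$. For $w\in\mathcal B$, the functional $w^*$ kills $J_p$ and the other elements of $\mathcal B$, and $\psi(w)=0$. Apart from products which vanish for degree reasons, it remains to evaluate $\psi$ on $g_iw$ for a monomial $w$. This is zero unless $w=\pm a_i\cdots a_{q-1}$, and
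\[\psi(g_1a_1\cdots a_{q-1})=t^q,\qquad\psi(g_ia_i\cdots a_{q-1})=t\cdot t^{q-i}-t^{q-i+1}=0\quad(i\ge2).\]
So $\phi$ is bounded, and multiplicative up to an error $O(t^q)$. Taking $t=\eps^{1/q}$ in Lemma \ref{norms}(ii) gives $\|\xt\|_\eps\gtrsim\eps^{1/q}$. Hence $\theta\le1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Choose $\nu$ and $q$ with $\frac{\nu}{\nu-1}(\alpha+1/q)\le\beta$. Let $N=M_{\nu,q}$, $\theta=\theta(N)$, and let $k$ be the least integer with $k\theta>\alpha$. Then $k\theta\le\alpha+1/q$, and $k=1$ if $\alpha=0$. Put $M=N^k$ and $n=\dim M$.

Taking products of maps and using Theorem \ref{main} with $\kappa=\nu/(\nu-1)$, we get
\[D_M(L)\ge D_N(L)^k\gtrsim L^n(\log L)^{-\beta}.\]
The fundamental class of $M$ is a product of $k$ pullbacks of the fundamental class of $N$. By Lemma \ref{norms}(i), (iv) and Proposition \ref{small}, its norm $\|\cdot\|_\eps$ is $O(\eps^{k\theta})$. Theorem \ref{upper} now gives $D_M(L)\lesssim L^n(\log L)^{-k\theta}$. In particular $M$ is not scalable.
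\end{proof}

\subsection{Manifolds with the largest value of $\theta$}

\begin{proof}[Proof of Theorem \ref{worst}]
For scalable $M$ we have $D_M(L)\asymp L^n$ \cite{BM}. For the other formal manifolds, the lower bound is Theorem \ref{main} with $\kappa=2$, since $\theta\le n/2-1$.

For the examples, let $M_1=S^2$. Let $M_{i+1}$ be the connected sum of more than $\binom{2i+2}2$ copies of $M_i\times S^2$. We show by induction that the fundamental class of $M_i$ satisfies $\|\xt\|_\eps\lesssim\eps^{i-1}$. This is clear for $i=1$.

The $l$th summand of $M_{i+1}$ carries classes $y_l$ and $z_l$, pulled back from the fundamental classes of $M_i$ and $S^2$. They satisfy $y_lz_{l'}=\delta_{ll'}\xt$, and $\|y_l\|_\eps\lesssim\eps^{i-1}$ by Lemma \ref{norms}(iv). So for an $\eps$-admissible map $\phi$ to $\Lambda^*\RR^{2i+2}$,
\[\phi(y_l)\wedge\phi(z_{l'})=\delta_{ll'}\phi(\xt)+O(\eps^i).\]
The $2$-forms $\phi(z_{l'})$ are linearly dependent, so the matrix on the left is singular. Hence $|\phi(\xt)|\lesssim\eps^i$, which completes the induction. For $n=2i$, Theorem \ref{upper} gives $D_{M_i}(L)\lesssim L^n(\log L)^{-(n-2)/2}$.
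\end{proof}

\end{document}
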